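\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Cd}{\mathsf{C}}
\newcommand{\Gr}{\mathcal{R}}
\newcommand{\Cl}{\mathcal{K}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\til}{\mathrm{til}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}
\title{Asymptotic Optimality of Disjoint Repair Groups in Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest asymptotic rate of locally repairable codes (LRCs) with relative distance $\delta$ and locality $r$ over a fixed field is shown to be attained by codes with disjoint repair groups, provided that this rate exceeds $\frac{2r-1}{2r+1}(1-\delta)$. The result is an equality between two optimal rates, neither of which is known. It holds separately for linear, linearly recoverable, and arbitrary codes. The condition is met on an interval of values of $\delta$ for every field and locality, and the interval tends to $(0,1)$ as the field grows. In that range, every nearly optimal LRC has nearly disjoint repair groups. For binary codes of high rate, nonlinear recovery gives no advantage either, and the optimal rate for locality two is expressed exactly through that of quaternary codes. Equality at lower rates remains open.
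\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $F$ is the field with $q$ elements, $[N]=\{1,\ldots,N\}$, and $\Ent_q$ is the $q$-ary entropy function. An $(N,M,d)$ code is a set $\Cd\subseteq F^N$ of $M\ge1$ words with minimum Hamming distance $d$, where $d=\infty$ if $M=1$. Its projection onto a set $T$ of coordinates is written $(\Cd)_T$.

A \emph{repair group} for coordinate $j$ is a set $\Gr_j\ni j$ such that entry $j$ of a codeword is a function of its entries in $\Gr_j\setminus\{j\}$. A \emph{locally repairable code} (LRC) with locality $r=n-1\ge1$ is a code together with a list $(\Gr_j)_j$ of repair groups of size at most $n$. It is \emph{linearly recoverable} if these functions can be taken to be linear. We consider three classes $\Cl$ of LRCs: arbitrary codes ($\all$), linearly recoverable codes ($\rec$), and linear codes ($\lin$). Each class contains the next.

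An LRC is \emph{all-disjoint} if its distinct repair groups partition the coordinates. We call it \emph{tiled} if, moreover, every group has size exactly $n$.

For a sequence of $(N_i,M_i,d_i)$ codes of increasing lengths, the rate is $\limsup_i(\log_qM_i)/N_i$ and the relative minimum distance (r.m.d.) is $\liminf_i d_i/N_i$. We write $\Rt_\Cl(\delta,n)$ for the supremum of the rates of sequences of LRCs in $\Cl$ with locality $n-1$ and r.m.d.\ at least $\delta$. The supremum over tiled sequences is $\Rt^\til_\Cl(\delta,n)$, and the supremum over codes with no locality requirement is $\Rt_\opt(\delta)$. We assume that $0<\delta<1$.

The Singleton-type bound of~\cite{GHSY} and~\cite{PD} reads
\begin{equation}
\label{eq:singleton}
\Rt_\all(\delta,n)\le\frac{r}{r+1}\,(1-\delta).
\end{equation}
Cadambe and Mazumdar~\cite{CM} refined it by shortening on repair groups. In the other direction, let
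\[
W(z)=\frac1q\Bigl((1+(q{-}1)z)^n+(q{-}1)(1-z)^n\Bigr)
\]
be the weight enumerator of the parity code of length $n$. The Gilbert--Varshamov-type bound of~\cite{CM} and~\cite{TBF} states that for $\delta<1-1/q$ and every $z\in(0,1]$,
\begin{equation}
\label{eq:gv}
\Rt_\lin(\delta,n)\ge\frac rn+\delta\log_qz-\frac1n\log_qW(z).
\end{equation}
When $q$ is a square and $n$ divides $\sqrt q+1$, the algebraic construction of Barg, Tamo, and Vl\u{a}du\c{t}~\cite{BTV} gives
\begin{equation}
\label{eq:btv}
\Rt_\lin(\delta,n)\ge\frac rn\Bigl(1-\delta-\frac{\sqrt q+r}{q-1}\Bigr).
\end{equation}

Upper bounds are easier to prove when the groups are disjoint, since the code then lies in a Cartesian product of short codes. Agarwal \emph{et al.}~\cite{ABHMT} use this for a linear-programming bound. Roth~\cite{Roth} uses it to improve the bound of~\cite{CM} for all-disjoint linearly recoverable codes. For overlapping groups he follows Wang, Zhang, and Lin~\cite{WZL} and obtains weaker bounds. Further linear-programming bounds for LRCs appear in~\cite{KX} and~\cite{LWX}. The classical bounds~\cite{MRRW} on $\Rt_\opt$, which enter those of~\cite{CM} and~\cite{Roth}, have themselves been improved recently; see~\cite{AG} and~\cite{Salmon}.

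Comparing bounds cannot decide whether overlapping groups allow a higher rate, because the upper and lower bounds do not meet. We compare the optimal rates directly. Put
\[
\kappa=\frac{2r-1}{2r+1}=1-\frac{2}{2n-1},
\quad\text{so that}\quad
\frac rn-\kappa=\frac1{n(2n-1)}.
\]
Thus $\kappa(1-\delta)$ is the right-hand side of~(\ref{eq:singleton}) with $r$ replaced by $r-\frac12$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\Cl\in\{\all,\rec,\lin\}$. If
\begin{equation}
\label{eq:cond}
\Rt_\Cl(\delta,n)>\kappa\,(1-\delta),
\end{equation}
then
\begin{equation}
\label{eq:equal}
\Rt_\Cl(\delta,n)=\Rt^\til_\Cl(\delta,n).
\end{equation}
\end{theorem}

Under~(\ref{eq:cond}), therefore, \emph{every} asymptotic upper bound for all-disjoint codes in $\Cl$ holds for all codes in $\Cl$, however it was proved. Condition~(\ref{eq:cond}) can be checked with any lower bound.

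\begin{corollary}
\label{cor:range}
Equality~(\ref{eq:equal}) holds for all three classes in each of the following cases.
\begin{enumerate}
\item[(i)] $\delta<1-1/q$ and $\Ent_q(\delta)\le1/(n(2n-1))$.
\item[(ii)] $\delta\le1-(2n+3)\,q^{-1/(2n-1)}$.
\item[(iii)] $q$ is a square, $n$ divides $\sqrt q+1$, and
\[
\delta<1-r(2r+1)\,\frac{\sqrt q+r}{q-1}.
\]
\end{enumerate}
\end{corollary}

By~(i), the range is nonempty for every field and locality. By~(ii), any given $r$ and $\delta$ are covered over all sufficiently large fields, with no error term in~(\ref{eq:equal}). By~(iii), for $r=2$ the range includes $\delta\le0.66$ when $q=2^{10}$ and $\delta\le0.98$ when $q=2^{18}$. Table~\ref{tab:range} lists ranges obtained directly from~(\ref{eq:gv}). In each row $z<q^{-\kappa}$, so the inequality shown at $\delta_0$ persists for smaller $\delta$.

\begin{table}[hbt]
\caption{Equality~(\ref{eq:equal}) holds for all $\delta\le\delta_0$.}
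\label{tab:range}
\[
\begin{array}{cccccc}
\hline\hline
q & r & \delta_0 & z & \text{Bound~(\ref{eq:gv})} & \kappa(1-\delta_0)\\
\hline
2 & 2 & 0.019 & 0.1 & 0.5893 & 0.5886\\
2^8 & 2 & 0.30 & 0.017 & 0.4203 & 0.4200\\
2^8 & 4 & 0.08 & 0.005 & 0.7167 & 0.7156\\
2^{16} & 2 & 0.70 & 0.0008 & 0.1804 & 0.1800\\
\hline\hline
\end{array}
\]
\end{table}

Our second result shows that disjointness is also necessary. Say that coordinate $j$ is \emph{regular} if $|\Gr_j|=n$ and $\Gr_a=\Gr_j$ for every $a\in\Gr_j$.

\begin{theorem}
\label{thm:stability}
Consider a sequence of LRCs in $\Cl$ with locality $n-1$ and r.m.d.\ at least $\delta$, whose rates converge to $R>\kappa(1-\delta)$. Put $R^*=\Rt_\Cl(\delta,n)$. The fraction of coordinates that are not regular is at most
\[
\frac{(1-\delta)(R^*-R)}{R^*-\kappa(1-\delta)}+o(1).
\]
\end{theorem}

The closest earlier results of this kind are the structure theorems of Gopalan \emph{et al.}~\cite{GHSY} and, for nonlinear codes, of Forbes and Yekhanin~\cite{FY}. They derive disjointness for codes that meet the finite-length form of~(\ref{eq:singleton}) with equality, when $r$ divides the dimension. Over a fixed field, (\ref{eq:singleton}) cannot be met asymptotically at any $\delta\in(0,1)$. Theorem~\ref{thm:stability} concerns the codes that are optimal over the given field.

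Beyond the range of Theorem~\ref{thm:main}, we can still transfer upper bounds along straight lines.

\begin{theorem}
\label{thm:line}
Let $\delta\le\delta^*<1$ and let $\sigma$ be real. Suppose that $\Rt^\til_\Cl(x,n)\le\kappa-\sigma x$ for all $x\in[\delta,\delta^*]$, and that $\Rt_\opt(\delta^*)\le\kappa-\sigma\delta^*$. Then
\[
\Rt_\Cl(\delta,n)\le\kappa-\sigma\delta.
\]
\end{theorem}

The proofs are elementary. In~\cite{WZL} and~\cite{Roth}, overlaps are removed by shortening on the intersections of the groups, at a cost of one information symbol per coordinate. We shorten on the whole union of two intersecting groups, which costs only $\kappa$ symbols per coordinate. This increases the relative distance. We then give the surplus back by puncturing whole groups, and condition~(\ref{eq:cond}) says exactly that the exchange loses no rate. Shortening on groups comes from~\cite{GHSY} and~\cite{CM}, and the use of puncturing to control an unknown rate function goes back to Manin~\cite{Manin}.

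We do not determine the common value in~(\ref{eq:equal}), and we do not know whether~(\ref{eq:equal}) holds when~(\ref{eq:cond}) fails. Over small fields our range covers only high rates.

Section~\ref{sec:tools} develops the two operations, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}, \ref{thm:stability}, and~\ref{thm:line}. Section~\ref{sec:binary} shows that binary recovery functions may also be taken to be linear. Section~\ref{sec:rho} treats larger local distances. Corollary~\ref{cor:range} is verified in the appendix.

\section{Shortening and puncturing tools}
\label{sec:tools}

\subsection{The core of an LRC}

To \emph{shorten} $\Cd$ on a set $T$, take a largest subcode that is constant on $T$, subtract one of its codewords from all of them, and delete the coordinates in $T$. The result has at least $|\Cd|/|(\Cd)_T|$ codewords, and its minimum distance is no smaller than that of $\Cd$. For each remaining $j$, the set $\Gr_j\setminus T$ is a repair group.

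All three classes are preserved. Indeed, the translated subcode vanishes on $T$ and satisfies every linear relation that $\Cd$ satisfies, and it is a subspace if $\Cd$ is.

Fix $\gamma\in(0,1)$. A nonempty set $T$ of coordinates is \emph{$\gamma$-deficient} for $\Cd$ if
\[
|T|\le2n-1\quad\text{and}\quad|(\Cd)_T|\le q^{\gamma|T|}.
\]
Starting from an $(N,q^k,d)$ LRC $\Cd^{(0)}=\Cd$, where $k$ need not be an integer, obtain $\Cd^{(h+1)}$ by shortening $\Cd^{(h)}$ on one of its $\gamma$-deficient sets. Stop when there is no such set. We call the last code a \emph{$\gamma$-core} of $\Cd$; it may have length zero.

Let $t^{(h)}$ be the number of coordinates deleted in the first $h$ steps. Every $\Cd^{(h)}$ has minimum distance at least $d$, and
\begin{equation}
\label{eq:process}
\log_q|\Cd^{(h)}|\ge k-\gamma t^{(h)},
\qquad
t^{(h+1)}-t^{(h)}\le2n-1.
\end{equation}

\begin{lemma}
\label{lem:core}
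If $\gamma\ge\kappa$, then every $\gamma$-core of an LRC $\Cd$ is tiled, and all of its coordinates are regular in $\Cd$.
\end{lemma}

\begin{proof}
Let $J$ be the coordinate set of the core. For $j\in J$, the core has at most $q^{s-1}$ projections onto $\Gr_j\cap J$, where $s=|\Gr_j\cap J|$. If $s\le n-1$, then
\[
\frac{s-1}{s}\le1-\frac1{n-1}\le\kappa,
\]
so this set would be deficient. Hence $\Gr_j\subseteq J$ and $|\Gr_j|=n$ for all $j\in J$.

Next we claim that for $i,j\in J$,
\begin{equation}
\label{eq:meet}
\Gr_i\cap\Gr_j\ne\emptyset\quad\Longrightarrow\quad i\in\Gr_j.
\end{equation}
Suppose that the two groups meet and $i\notin\Gr_j$; in particular, $i\ne j$. The union $T=\Gr_i\cup\Gr_j$ has at most $2n-1$ elements. The set $T\setminus\{i,j\}$ contains $\Gr_j\setminus\{j\}$, so the entries in it determine entry $j$, and then also entry $i$. The core thus has at most $q^{|T|-2}\le q^{\kappa|T|}$ projections onto $T$. This makes $T$ deficient, a contradiction.

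Finally, let $j\in J$, $a\in\Gr_j$, and $i\in\Gr_a$. The groups $\Gr_a$ and $\Gr_i$ share $i$, so $a\in\Gr_i$ by~(\ref{eq:meet}). Then $\Gr_i$ and $\Gr_j$ share $a$, so $i\in\Gr_j$ by~(\ref{eq:meet}). Hence $\Gr_a\subseteq\Gr_j$, and the two sets are equal because both have size $n$.
\end{proof}

\begin{remark}
For $n\ge3$, the constant $\kappa$ in Lemma~\ref{lem:core} cannot be lowered. Take the linear code of length $2n-1$ defined by two parity checks of weight $n$ that share one coordinate. It is not all-disjoint, and each of its projections has rate at least $\kappa$.
\end{remark}

\subsection{Restoring the relative distance}

\begin{proposition}
\label{prop:finite}
Let $\Cd$ be an $(N,q^k,d)$ LRC with $d\le N$ and
\begin{equation}
\label{eq:excess}
k\ge\gamma(N-d)+2n.
\end{equation}
Suppose that a $\gamma$-core of $\Cd$ has length $N-t$ and that its coordinates are partitioned into blocks of size $m\le n$. Then $t<N-d$, and deleting some whole blocks from the core gives an $(N',q^{k'},d')$ code with
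\begin{equation}
\label{eq:finite}
\frac{d'}{N'}\ge\frac dN,
\quad
k'\ge k-\gamma t,
\quad
N'<N-\frac{tN}{N-d}+n.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $t\ge N-d$, and take the first $h$ with $t^{(h)}\ge N-d$. Then $t^{(h)}\le N-d+2n-2$. The code $\Cd^{(h)}$ has length at most $d$ and minimum distance at least $d$, so it has at most $q$ codewords. By~(\ref{eq:process}),
\[
k\le1+\gamma(N-d+2n-2)<\gamma(N-d)+2n,
\]
contrary to~(\ref{eq:excess}). Hence $t<N-d$.

Let $p$ be the largest multiple of $m$ not exceeding $td/(N-d)$. Then $p<d<N-t$, so we can delete $p/m$ blocks, and distinct codewords remain distinct. This gives the bound on $k'$. We have $N'=N-t-p$ and $d'\ge d-p$, and so
\[
d'N-dN'\ge td-p(N-d)\ge0.
\]
The bound on $N'$ follows from $p>td/(N-d)-m$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:stability}, and~\ref{thm:line}}
\label{sec:proofs}

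The first two theorems follow from one inequality.

\begin{lemma}
\label{lem:mix}
Let $(\Cd_i)_i$ be a sequence of $(N_i,q^{k_i},d_i)$ LRCs in $\Cl$ with r.m.d.\ at least $\delta$ and with $k_i/N_i\to R>\kappa(1-\delta)$. Let a $\kappa$-core of $\Cd_i$ have length $N_i-t_i$, and suppose that $t_i/N_i\to\tau$. Then $\alpha=\tau/(1-\delta)$ lies in $[0,1]$, and
\begin{equation}
\label{eq:mix}
R\le(1-\alpha)\cdot\Rt^\til_\Cl(\delta,n)+\alpha\cdot\kappa(1-\delta).
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses imply that $k_i-\kappa(N_i-d_i)\to\infty$. By Lemma~\ref{lem:core} the cores are tiled. For large $i$ we may therefore apply Proposition~\ref{prop:finite} with $\gamma=\kappa$, taking the repair groups as blocks. It gives $t_i<N_i-d_i$, so $\alpha\le1$.

Deleting whole groups from a tiled code in $\Cl$ leaves a tiled code in $\Cl$. The resulting $(N'_i,q^{k'_i},d'_i)$ codes satisfy
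\[
N'_i\ge k'_i\ge k_i-\kappa(N_i-d_i)\to\infty,
\]
and their r.m.d.\ is at least $\delta$. Hence
\[
k_i-\kappa t_i\le k'_i\le\bigl(\Rt^\til_\Cl(\delta,n)+o(1)\bigr)N'_i.
\]
Since $d_i/N_i\ge\delta-o(1)$, the last inequality in~(\ref{eq:finite}) gives $N'_i/N_i\le1-\alpha+o(1)$. Dividing by $N_i$ and letting $i\to\infty$, we get
\[
R-\kappa\tau\le(1-\alpha)\,\Rt^\til_\Cl(\delta,n),
\]
which is~(\ref{eq:mix}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence in $\Cl$ with r.m.d.\ at least $\delta$ and rate $R>\kappa(1-\delta)$. Some subsequence satisfies the hypotheses of Lemma~\ref{lem:mix}. By~(\ref{eq:mix}), $R$ is at most the larger of $\Rt^\til_\Cl(\delta,n)$ and $\kappa(1-\delta)$, so $R\le\Rt^\til_\Cl(\delta,n)$. Under~(\ref{eq:cond}), the supremum of these rates $R$ is $\Rt_\Cl(\delta,n)$. The opposite inequality holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
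By Lemma~\ref{lem:core}, at most $t_i$ coordinates of the $i$th code are not regular. Pass to a subsequence along which $t_i/N_i$ tends to its upper limit $\tau$. Since $R^*\ge R>\kappa(1-\delta)$ and $\Rt^\til_\Cl(\delta,n)=R^*$, inequality~(\ref{eq:mix}) rearranges to
\[
\frac{\tau}{1-\delta}\le\frac{R^*-R}{R^*-\kappa(1-\delta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Take a sequence in $\Cl$ with r.m.d.\ at least $\delta$ and rate $R$, and form the $\kappa$-cores. Passing to a subsequence, assume that $k_i/N_i\to R$ and $t_i/N_i\to\tau$. Put $\tau^*=1-\delta/\delta^*<1$.

If $\tau\le\tau^*$, the cores are tiled codes in $\Cl$ whose lengths tend to infinity. Their r.m.d.\ is at least $x=\delta/(1-\tau)$, which lies in $[\delta,\delta^*]$. By~(\ref{eq:process}),
\begin{align*}
R&\le\kappa\tau+(1-\tau)\,\Rt^\til_\Cl(x,n)\\
&\le\kappa\tau+(1-\tau)(\kappa-\sigma x)=\kappa-\sigma\delta.
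\end{align*}

If $\tau>\tau^*$, stop the shortening of the $i$th code at the first step at which at least $\tau^*N_i$ coordinates have been deleted. The codes reached have length $(1-\tau^*)N_i+O(n)$ and r.m.d.\ at least $\delta^*$. By~(\ref{eq:process}) again,
\[
R\le\kappa\tau^*+(1-\tau^*)\,\Rt_\opt(\delta^*)\le\kappa-\sigma\delta.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:general}
The proofs of Lemma~\ref{lem:mix} and Theorems~\ref{thm:main} and~\ref{thm:line} use only two facts about $\kappa$ and tiled codes. First, every core belongs to a certain family of codes whose coordinates are partitioned into blocks of a fixed size $m\le n$. Second, that family is closed under deleting whole blocks. The statements therefore hold for any $\gamma\in(0,1)$ and any family with these two properties, with $\gamma$ in place of $\kappa$ and the optimal rate of the family in place of $\Rt^\til_\Cl$.
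\end{remark}

\section{The case $q=2$}
\label{sec:binary}

Over the binary field we can remove nonlinear recovery as well. We need a folklore property of the hypercube.

\begin{lemma}
\label{lem:parity}
Let $n\ge2$. A binary code of length $n$ and minimum distance at least $2$ that has words of both even and odd weight has at most $2^{n-1}-n+1$ words.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=2$ there is no such code, so let $n\ge3$. If every even word is the complement of every odd word, the code has two words and the bound holds.

Otherwise some even word and some odd word agree in a coordinate. Split the code by the value of that coordinate and delete it. We get two disjoint sets $A$ and $B$ of words of length $n-1$, each with minimum distance at least $2$, where $A$ has words of both parities. By induction, $|A|\le2^{n-2}-n+2$.

If $B$ has words of both parities, it obeys the same bound. If not, it lies in one parity class and omits a word of $A$ from that class. Either way $|B|\le2^{n-2}-1$, and the lemma follows.
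\end{proof}

Define
\[
\kappa_2=\max\Bigl\{\kappa,\ \frac1n\log_2\bigl(2^{n-1}-n+1\bigr)\Bigr\}.
\]
Then $\kappa_2<r/n$, and direct evaluation shows that $\kappa_2=\kappa$ for $n\le8$.

\begin{theorem}
\label{thm:binary}
Let $q=2$. If $\Rt_\all(\delta,n)>\kappa_2(1-\delta)$, then
\[
\Rt_\all(\delta,n)=\Rt^\til_\rec(\delta,n),
\]
and this rate is approached by subcodes of Cartesian powers of the $[n,n-1,2]$ parity code. Moreover, Theorem~\ref{thm:line} holds for $\Cl=\all$ with $\kappa$ replaced by $\kappa_2$ and $\Rt^\til_\all$ replaced by $\Rt^\til_\rec$.
\end{theorem}

\begin{proof}
A $\kappa_2$-core is tiled, by Lemma~\ref{lem:core}. Its projection onto a repair group has minimum distance at least $2$, since each entry of the group is determined by the others. The group is not deficient, so the projection has more than $2^{n-1}-n+1$ words. By Lemma~\ref{lem:parity}, they all have the same parity.

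Thus every core lies in a coset of a power of the parity code. This family is closed under deleting blocks. Subtracting a codeword turns any member into a subcode of the power itself, which is tiled and linearly recoverable. Both claims now follow from Remark~\ref{rem:general}.
\end{proof}

The hypothesis holds for all sufficiently small $\delta$, by~(\ref{eq:gv}). For locality two we obtain an exact reduction to a classical problem. Let $\Rt_{\opt;4}$ be the function $\Rt_\opt$ for $q=4$.

\begin{corollary}
\label{cor:quaternary}
For $q=2$ and $\delta\le0.019$,
\[
\Rt_\all(\delta,3)=\frac23\cdot\Rt_{\opt;4}\Bigl(\frac{3\delta}2\Bigr).
\]
\end{corollary}

\begin{proof}
Here $\kappa_2=\kappa=3/5$, so Theorem~\ref{thm:binary} applies by the first row of Table~\ref{tab:range}. The four words of the $[3,2,2]$ code are at mutual distance $2$. Hence the $(3\ell,M,2d)$ subcodes of its $\ell$th power correspond exactly to quaternary $(\ell,M,d)$ codes.
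\end{proof}

The correspondence with quaternary codes was used in~\cite[Section~V]{Roth} to bound the rate of all-disjoint codes, with the other disjoint local codes excluded by a numerical optimization. In its range, Corollary~\ref{cor:quaternary} gives an equality and covers all LRCs.

\begin{example}
Let $q=2$ and $n=4$, so that $\kappa_2=5/7$. According to the numerical evaluation in~\cite{Roth}, the best bound given there for all-disjoint linearly recoverable codes lies below the line $5/7-1.56x$ on $[0.10,0.36]$. At $x=0.36$, the bound of~\cite{MRRW} on $\Rt_\opt$ lies below this line too. Given that evaluation, the last part of Theorem~\ref{thm:binary} yields the final column of Table~\ref{tab:binary}. The bounds of~\cite{Roth} assume linear recovery, whereas the final column does not. No other result here depends on this example.
\end{example}

\begin{table}[hbt]
\caption{Upper bounds on the rate for $q=2$ and $n=4$.}
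\label{tab:binary}
\[
\begin{array}{cccc}
\hline\hline
\delta & \text{Disjoint~\cite{Roth}} & \text{Overlapping~\cite{Roth}} & \text{Arbitrary LRCs}\\
\hline
0.10 & 0.5576 & 0.5643 & 0.5583\\
0.15 & 0.4781 & 0.4830 & 0.4803\\
\hline\hline
\end{array}
\]
\end{table}

\section{The case of general local distance}
\label{sec:rho}

Let $2\le\rho\le n$. Following Prakash \emph{et al.}~\cite{PKLK}, call $\Cd$ an \emph{$(n,\rho)$-LRC} if every coordinate $j$ lies in a set $\Gr_j$ of size at most $n$ such that $(\Cd)_{\Gr_j}$ has minimum distance at least $\rho$. Shortening preserves this property.

We work either with arbitrary codes or with linear codes. Let $q^{k(s)}$ be the largest size of a code of the chosen kind with length $s$ and minimum distance at least $\rho$. Assume that $k(s)/s$ has a unique maximizer $m$ in $[n]$, and put
\[
\gamma=\max\Bigl\{\max_{s\in[n]\setminus\{m\}}\frac{k(s)}s,\ \max_{s\in[m-1]}\frac{k(m)+k(s)}{m+s}\Bigr\}.
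\]
Then $m\ge\rho$ and $0<\gamma<k(m)/m$.

\begin{theorem}
\label{thm:rho}
Suppose that the optimal rate of sequences of $(n,\rho)$-LRCs with r.m.d.\ at least $\delta$ exceeds $\gamma(1-\delta)$. Then it equals the optimal rate of such sequences whose sets $\Gr_j$ partition the coordinates into blocks of size $m$. The hypothesis holds whenever $\delta<1-1/q$ and $\Ent_q(\delta)\le k(m)/m-\gamma$.
\end{theorem}

\begin{proof}
Let $J$ be the coordinate set of a $\gamma$-core, and put $B_j=\Gr_j\cap J$ for $j\in J$. The core has at most $q^{k(|B_j|)}$ projections onto $B_j$. Since $B_j$ is not deficient, $|B_j|=m$.

Suppose that $B_i$ and $B_j$ meet and are distinct, and let $s=|B_j\setminus B_i|\in[m-1]$. Once the entries in $B_i$ are fixed, the possible projections onto $B_j\setminus B_i$ form a code with minimum distance at least $\rho$. In the linear case they form a coset of a linear code. So the core has at most $q^{k(m)+k(s)}\le q^{\gamma(m+s)}$ projections onto $B_i\cup B_j$, and this set is deficient, a contradiction.

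The sets $B_j$ therefore partition $J$. Codes with such a partition are closed under deleting blocks, so Remark~\ref{rem:general} gives the first claim.

For the second claim, take a Cartesian power of a code of length $m$, size $q^{k(m)}$, and minimum distance at least $\rho$. Inside it choose a maximal subcode with minimum distance at least $d$, linear if required. The balls of radius $d-1$ around its words cover the power. This gives sequences of rate at least $k(m)/m-\Ent_q(\delta)\ge\gamma>\gamma(1-\delta)$.
\end{proof}

\begin{example}
If $q\ge n-1$, then Reed--Solomon codes give $k(s)=\max\{0,s-\rho+1\}$ for $s\in[n]$. Hence $m=n$ and, with $r=n-\rho+1$,
\[
\gamma=\max\Bigl\{\frac{2r-1}{2n-1},\ \frac r{n+1}\Bigr\}.
\]
For $\rho=2$ this equals $\kappa$.
\end{example}

\appendix[Proof of Corollary~\ref{cor:range}]

It suffices to show that $\Rt_\lin(\delta,n)>\kappa(1-\delta)$. Write $u=1-\delta$.

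(i) Since $W(z)\le(1+(q-1)z)^n$, taking $z=\delta/((q-1)u)$ in~(\ref{eq:gv}) gives
\[
\Rt_\lin(\delta,n)\ge\frac rn-\Ent_q(\delta)\ge\kappa>\kappa u.
\]

(ii) Put $x=q^{-1/(2n-1)}$ and $y=x^{-2}e^{-1/n}$. Then $z=y/q$ lies in $(0,1)$, and the hypothesis implies $\delta<1-1/q$. Since $qW(z)\le q+(1+y)^n$, the bound~(\ref{eq:gv}) gives
\[
\Rt_\lin(\delta,n)\ge u(1-\log_qy)-\frac1n\log_q\bigl(qy^{-n}+(1+1/y)^n\bigr).
\]
Here $1-\log_qy=\kappa+1/(n\ln q)$ and $qy^{-n}=ex$, and also $n/y<2nx$. Using $\ln(a+b)\le a+\ln b$ for $a\ge0$ and $b\ge1$, we obtain
\[
n\ln q\cdot\bigl(\Rt_\lin(\delta,n)-\kappa u\bigr)\ge u-ex-2nx>0.
\]

(iii) Put $\varepsilon=(\sqrt q+r)/(q-1)$. By~(\ref{eq:btv}),
\[
\Rt_\lin(\delta,n)-\kappa u\ge\frac{u}{n(2n-1)}-\frac{r\varepsilon}n,
\]
which is positive when $u>r(2r+1)\varepsilon$.\hfill$\square$

\end{document}
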